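\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ag}{\mathfrak{a}}
\newcommand{\Ng}{\mathfrak{n}}
\newcommand{\un}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Green and heat kernels through the modular function]
{Green and heat kernels on symmetric spaces through the modular function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carron's off-diagonal bounds for the Green and heat kernels of
invariant Laplace-type operators on symmetric spaces. The factor $e^{-\rho}$ comes from the
change of variable $y\mapsto y^{-1}$ in the group $NA$. In higher rank, the heat kernel
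bound is also improved.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be a symmetric space of noncompact type, with dimension $n$, rank $l$ and origin
$o$. Let $E\to X$ be the Hermitian bundle defined by a finite-dimensional unitary
representation of $K$, and let
$$L=\nabla^*\nabla+R,$$
where the Hermitian connection $\nabla$ and the Hermitian endomorphism $R$ are
$G$-invariant. We write $\alpha_0$ for the bottom of the $L^2$ spectrum of $L$, and
$L_0=L-\alpha_0\ge0$.

Fix an Iwasawa decomposition $G=NAK$, with positive restricted roots
$\Sigma^+\subset\Ag^*$ of multiplicities $m_\alpha$, and put
$\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. For $x\in X$, let $x^+$ be the point of
the closed positive chamber such that $x\in Ke^{x^+}o$, so that $|x^+|=d(x,o)$. Our main
purpose is to give a simple proof of the following theorem of G.~Carron \cite{C}.

\begin{theo}\label{Green}
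Let $\Re s>0$ and let $G_s(x,y)$ be the Schwartz kernel of $(L-\alpha_0+s^2)^{-1}$. There is
a constant $C=C(X,L,s)$ such that
$$|G_s(x,o)|\le C\,e^{-\rho(x^+)-\Re(s)\,d(x,o)}\qquad\text{whenever }d(x,o)\ge2.$$
\end{theo}

For the scalar Laplacian and real $s$, two-sided estimates are due to J.-P.~Anker and L.~Ji
\cite{AJ}. For differential forms, N.~Lohou\'e and S.~Mehdi \cite{LM} used representation
theory to obtain a bound with an arbitrarily small loss in the exponent. More recently,
Y.~Kuznetsova and Z.~Song \cite{KS} derived the factor $e^{-\rho}$ for general functions of
the scalar Laplacian from the asymptotics of spherical functions.

Carron's proof, which is also presented by D.~Baskin and R.~Mazzeo \cite{BM}, is the closest
to ours. It obtains $L^2$ decay from the finite propagation speed of the wave equation. It
then estimates the volume of the orbit of a ball under $K$, using the Jacobian of polar
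coordinates up to the walls of the chamber. An averaging argument selects a ball of this
orbit that carries little mass, and interior estimates and duality give the pointwise bound.

We keep that last step and replace the others by two identities. The first says that the
Jacobian of $y\mapsto y^{-1}$ in the group $NA$ is $e^{2\rho}$. Exchanging the two variables
of an invariant kernel therefore turns an $L^2$ bound into an $L^2$ bound with weight
$e^{2\rho}$. There is no volume to estimate and no ball to select, and the walls play no
role. The second identity is an integration by parts against a complex exponential weight,
which makes the wave equation unnecessary.

The same identities give a heat kernel bound whose prefactor involves neither the roots nor
the rank.

\begin{theo}\label{heat}
Let $h_t(x,y)$ be the Schwartz kernel of $e^{-tL}$. There is a constant $C=C(X,L)$ such that,
for $t>0$ and $r=d(x,o)\ge2$,
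$$|h_t(x,o)|\le C\,\frac{\sqrt t}{r+\sqrt t}\Bigl(1+\frac rt\Bigr)^{\frac{n+1}2}
e^{-\alpha_0t-\rho(x^+)-\frac{r^2}{4t}}.$$
\end{theo}

This contains the second theorem of \cite{C}. There the prefactor is $\sqrt t/(r+\sqrt t)$
for $r\le t$, which agrees with ours up to a constant, and
$$\frac{r^{\frac{n-1}2}}{t^{\frac n2}}\cdot\Bigl(\frac rt\Bigr)^{\frac{l-1}2}\cdot
\prod_{\alpha\in\Sigma^+}\Bigl(\frac{1+\alpha(x^+)}{t/r+\alpha(x^+)}\Bigr)^{m_\alpha/2}
\qquad\text{for }r\ge t.$$
In the latter range the second and third factors are at least $1$, and our prefactor is
comparable to the first factor alone. In particular we obtain the Euclidean power $t^{-n/2}$
as $t\to0$, in every rank.

Throughout, kernels are measured in the Hilbert--Schmidt norm, so that estimates for sections
apply to them column by column. The functions $|G_s|$ and $|h_t|$ are invariant under the
diagonal action of $G$. It is therefore enough to prove both theorems for $x=e^{x^+}o$.

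\section{An inversion formula}

The group $S=NA$ acts simply transitively on $X$ by isometries. We identify $X$ with $S$, so
that $o$ is the identity and the Riemannian measure $dy$ is a left Haar measure. Let
$a:S\to\Ag$ be the homomorphism defined by $y\in Ne^{a(y)}$. On the Lie algebra
$\Ng\oplus\Ag$ of $S$, the group $N$ acts unipotently, while $e^H\in A$ fixes $\Ag$ and acts
by $e^{\alpha(H)}$ on the root space of $\alpha$. Hence
$$\delta(y):=\det\Ad_S(y)=e^{2\rho(a(y))}.$$

\begin{lem}\label{inversion}
Let $\kappa\ge0$ be a Borel function on $X\times X$ with $\kappa(gy,gz)=\kappa(y,z)$ for all
$g\in S$. Then
$$\int_X\kappa(y,o)\,\delta(y)\,dy=\int_X\kappa(o,z)\,dz.$$
\end{lem}

\begin{proof}
Since $(ye^Z)^{-1}=y^{-1}e^{-\Ad(y)Z}$, the substitution $z=y^{-1}$ gives $dz=\delta(y)\,dy$.
By invariance, $\kappa(o,y^{-1})=\kappa(y,o)$.
\end{proof}

This formula is classical. It is a form of the mass-transport principle \cite{BLPS}, and the
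resulting equality of the $L^2$ norms of a radial kernel for the two Haar measures of $NA$
is a familiar tool in the study of spectral multipliers \cite{CGHM}.

\section{Estimate of the Green kernel}\label{secGreen}

Write $\sigma=\Re s>0$. The next inequality is known as a consequence of finite propagation
speed \cite{CGT,C}. We prove it directly, by the method of exponential weights of
Combes--Thomas and Agmon \cite{CT,Ag}. Taking the exponent proportional to the complex
number $s$ gives the exact rate.

\begin{lem}\label{energy}
If $U,V\subset X$ are Borel sets and $D\in\R$ satisfies $d(U,V)\ge D$, then
$$\|\un_V(L_0+s^2)^{-1}\un_U\|_{L^2\to L^2}\le\frac{e^{-\sigma D}}{\sigma|s|}.$$
\end{lem}

\begin{proof}
We may assume $D\ge0$. The quadratic form
$Q(v)=\|\nabla v\|^2+\langle(R-\alpha_0)v,v\rangle$ of $L_0$ is nonnegative on its domain
$W^{1,2}(X,E)$, which is stable under multiplication by bounded Lipschitz functions. Let
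$f\in L^2$ vanish outside $U$, and put
$$u=(L_0+s^2)^{-1}f,\quad\psi=\min\{D,d(\cdot,U)\},\quad v=e^{s\psi}u,\quad w=d\psi\otimes v.$$
Then $\nabla u=e^{-s\psi}(\nabla v-sw)$ and
$\nabla(e^{2\sigma\psi}u)=e^{\bar s\psi}(\nabla v+\bar sw)$. Pair the equation
$f=(L_0+s^2)u$ with $e^{2\sigma\psi}u$, the inner product being linear in its first argument,
and divide by $s$. As $\psi=0$ on $U$, we get
$$\frac1s\langle f,u\rangle=\frac1s\,Q(v)+s\int_X(1-|d\psi|^2)\,|v|^2
+2i\Im\langle\nabla v,w\rangle.$$
Almost everywhere we have $|d\psi|\le1$, and $d\psi=0$ on the level set
$\{\psi=D\}\supset V$. Since $\Re(1/s)>0$, taking real parts gives
$$\sigma e^{2\sigma D}\|u\|_{L^2(V)}^2\le\frac{\|f\|\,\|u\|}{|s|}.$$
The case $V=X$, $D=0$ shows that $\|u\|\le\|f\|/(\sigma|s|)$. Inserting this on the right
proves the lemma.
\end{proof}

We also use the interior elliptic estimate: if $(L_0+s^2)u=0$ on the open ball $B(z,1)$, then
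\begin{equation}\label{elliptic}
|u(z)|\le C\|u\|_{L^2(B(z,1))}.
\end{equation}
By homogeneity, $C$ does not depend on $z$.

\begin{proof}[Proof of Theorem \ref{Green}]
Let $r=d(x,o)\ge2$ and $\Omega=\{y:d(y,o)>r-1\}$. For $f\in C_c^\infty(\Omega,E)$, the
section $u=(L_0+s^2)^{-1}f$ solves the homogeneous equation on $B(o,1)$. By \eqref{elliptic}
and Lemma~\ref{energy} with $D=r-2$,
$$\Bigl|\int_\Omega G_s(o,y)f(y)\,dy\Bigr|=|u(o)|\le Ce^{-\sigma r}\|f\|.$$
Thus $\|G_s(o,\cdot)\|_{L^2(\Omega)}\le Ce^{-\sigma r}$ by duality.

On $B(x,1)\subset\Omega$, the kernel $G_s(\cdot,o)$ solves the homogeneous equation.
Moreover $\delta(x)/\delta(y)=\delta(y^{-1}x)\le C$ for $y$ in this ball, because
$y^{-1}x\in B(o,1)$. We apply \eqref{elliptic}, and then Lemma~\ref{inversion} with
$\kappa(y,z)=|G_s(y,z)|^2\un_{\{d(y,z)>r-1\}}$:
$$\delta(x)\,|G_s(x,o)|^2\le C\int_\Omega|G_s(y,o)|^2\,\delta(y)\,dy
=C\int_\Omega|G_s(o,y)|^2\,dy\le Ce^{-2\sigma r}.$$
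For $x=e^{x^+}o$ we have $\delta(x)=e^{2\rho(x^+)}$, and this is the theorem.
\end{proof}

\section{Estimate of the heat kernel}

In this section the constants $C$ depend only on $X$ and $L$. Let $q_t=e^{\alpha_0t}h_t$ be
the kernel of $e^{-tL_0}$. By self-adjointness, $|q_t(y,z)|=|q_t(z,y)|$. We first turn
Lemma~\ref{energy} into an inequality of Davies--Gaffney type (compare \cite{D,CGT}).

\begin{lem}\label{gaffney}
If $d(U,V)\ge D$, then for all $t,\sigma>0$,
$$\|\un_Ve^{-tL_0}\un_U\|_{L^2\to L^2}\le\frac{e^{t\sigma^2-\sigma D}}{\sigma\sqrt{\pi t}}.$$
\end{lem}

\begin{proof}
As $s=\sigma+i\mu$ runs along a vertical line, $s^2$ describes a parabola around
$(-\infty,0]$. Cauchy's formula and the spectral theorem give
$$e^{-tL_0}=\frac1\pi\int_\R e^{ts^2}\,s\,(L_0+s^2)^{-1}\,d\mu.$$
Apply Lemma~\ref{energy} under the integral and use $|e^{ts^2}|=e^{t\sigma^2-t\mu^2}$.
\end{proof}

To pass to pointwise bounds we run the semigroup for a short time $\tau\le1$ at each end. Let
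$p_\tau$ be the scalar heat kernel of $X$. We quote two classical comparisons:
\begin{equation}\label{comparison}
|q_\tau(y,z)|\le C\,p_\tau(y,z),\qquad
p_\tau(y,z)\le(4\pi\tau)^{-n/2}e^{-d(y,z)^2/4\tau}\qquad(0<\tau\le1).
\end{equation}
The first is the domination given by Kato's inequality, valid on any Riemannian manifold when
$R$ is bounded \cite{HSU,Gu}. The second holds on any Cartan--Hadamard manifold \cite{DGM}.

Let $\xi\in\Ag^*$. Since $\Ag$ and $\Ng$ are orthogonal in $T_oX$, the gradient of
$\xi\circ a$ is the left-invariant field given by the vector of $\Ag$ dual to $\xi$. It has
length $|\xi|$. Its flow consists of right translations, so its divergence is
$-2\langle\rho,\xi\rangle$. Hence
$\exp\bigl(\xi\circ a+\tau(|\xi|^2-2\langle\rho,\xi\rangle)\bigr)$ is a positive solution of
the scalar heat equation, and the minimality of $p_\tau$ gives
\begin{equation}\label{moment}
\int_Xp_\tau(o,y)\,e^{\xi(a(y))}\,dy\le e^{\tau(|\xi|^2-2\langle\rho,\xi\rangle)}.
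\end{equation}

Now fix $t>0$ and $x=e^{x^+}o$ with $r=|x^+|\ge2$. The function
$b(y)=\langle x^+/r,a(y)\rangle$ is a $1$-Lipschitz homomorphism $S\to\R$ with $b(x)=r$. Put
$$\sigma=\frac r{2t}+\frac1{\sqrt t},\qquad\tau=\frac1{4(1+\sigma)},\qquad
X_j=\{j\tau\le b<(j+1)\tau\}\quad(j\in\Z).$$
Note that $\tau\le1/4$, $\sigma\tau\le1/4$ and $\tau\le t/(2r)\le t/4$.

\begin{lem}\label{short}
The sum
$$M=\sum_{j\in\Z}e^{-\sigma j\tau}\bigl\|(1+\delta^{-1/2})\,q_\tau(o,\cdot)\bigr\|_{L^2(X_j)}$$
satisfies $M^2\le C\tau^{-(n+1)/2}e^{2\tau\sigma^2}$.
\end{lem}

\begin{proof}
Let $g=e^{-\sigma b-\tau\sigma^2}p_\tau(o,\cdot)$. We have $e^{-\sigma j\tau}\le2e^{-\sigma b}$
on $X_j$, so \eqref{comparison} and the Cauchy--Schwarz inequality in $j$ give
$$M^2\le Ce^{2\tau\sigma^2}\Bigl(\sum_j\sup_{X_j}g\Bigr)\int_X(1+\delta^{-1})\,g.$$
Apply \eqref{moment} to $e^{-\sigma b}$ and to $\delta^{-1}e^{-\sigma b}$. It shows that the
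integral is at most $2e^{6|\rho|\sigma\tau+8|\rho|^2\tau}\le C$. Since $|b|\le d(o,\cdot)$,
\eqref{comparison} also gives $g\le\tau^{-n/2}e^{-(b+2\sigma\tau)^2/4\tau}$. The suprema of
this Gaussian of width $\sqrt\tau$ over consecutive intervals of length $\tau$ add up to at
most $C\tau^{-n/2}\tau^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
Let $t'=t-2\tau\ge t/2$ and $\Lambda=e^{t'\sigma^2}/(\sigma\sqrt{\pi t'})$. For $c\in\R$, the
distance from $X_j$ to $\{b\le-c\}$ is at least $c+j\tau$. We apply Lemma~\ref{inversion}
with $\kappa(y,z)=|q_{t-\tau}(y,z)|^2\un_{\{b(y)-b(z)\ge c\}}$, and then Lemma~\ref{gaffney}
to each term of $q_{t-\tau}(\cdot,o)=\sum_je^{-t'L_0}\bigl(\un_{X_j}q_\tau(\cdot,o)\bigr)$:
$$\|\delta^{1/2}q_{t-\tau}(\cdot,o)\|_{L^2(b\ge c)}
=\|q_{t-\tau}(\cdot,o)\|_{L^2(b\le-c)}\le\Lambda Me^{-\sigma c}.$$
Next, substitute $y=xz$ in $q_t(x,o)=\int_Xq_\tau(x,y)\,q_{t-\tau}(y,o)\,dy$. We have
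$$|q_\tau(x,y)|=|q_\tau(o,z)|,\qquad\delta(x)=\delta(z)^{-1}\delta(y),\qquad b(y)=r+b(z).$$
The Cauchy--Schwarz inequality on each set $\{z\in X_j\}$ and Lemma~\ref{short} therefore
give
\begin{align*}
e^{\rho(x^+)}|q_t(x,o)|
&\le\sum_j\|\delta^{-1/2}q_\tau(o,\cdot)\|_{L^2(X_j)}\,
\|\delta^{1/2}q_{t-\tau}(\cdot,o)\|_{L^2(b\ge r+j\tau)}\\
&\le\Lambda M^2e^{-\sigma r}
\le C\,\frac{(1+\sigma)^{\frac{n+1}2}}{\sigma\sqrt t}\,e^{t\sigma^2-\sigma r}.
\end{align*}
This is the theorem, because our choice of $\sigma$ and the assumption $r\ge2$ yield
\[
t\sigma^2-\sigma r=1-\frac{r^2}{4t},\qquad
\sigma\sqrt t\ge\frac{r+\sqrt t}{2\sqrt t},\qquad
1+\sigma\le2+\frac rt.\qedhere
\]
\end{proof}

\section{An application}

Theorem~\ref{Green} is used in \cite[\S5]{C} to bound from below the spectrum of $L$ on
locally symmetric quotients of $X$. We record instead a consequence of its proof. The group
$K$ served only to move $x$ into $A$, so the argument does not need a symmetric space.

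\begin{thm}
Let $S$ be a connected Lie group with identity $o$ and a left-invariant Riemannian metric,
and let $\delta=\det\Ad_S$. Let $L=\nabla^*\nabla+R$ act on an $S$-homogeneous Hermitian
bundle over $S$, with $\nabla$ and $R$ Hermitian and invariant. Define $\alpha_0$ and $G_s$ as
before. For each $s$ with $\Re s>0$ there is a constant $C$ such that
$$|G_s(x,o)|\le C\min\{\delta(x)^{1/2},\delta(x)^{-1/2}\}\,e^{-\Re(s)\,d(x,o)}
\qquad\text{whenever }d(x,o)\ge2.$$
\end{thm}

\begin{proof}
Lemma~\ref{inversion} and Section~\ref{secGreen} apply without change and give the bound with
$\delta(x)^{-1/2}$. The bound with $\delta(x)^{1/2}$ follows from it, since
$|G_s(x,o)|=|G_{\bar s}(o,x)|=|G_{\bar s}(x^{-1},o)|$ and $d(x^{-1},o)=d(x,o)$.
\end{proof}

This covers, for example, the nonsymmetric Damek--Ricci spaces.

\end{document}
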